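\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\K}{{\cal K}_2}
\newcommand{\N}{{\cal N}}
\newcommand{\KV}{{\sf KV}}
\newcommand{\eps}{\mathrel{\varepsilon}}
\newcommand{\neps}{\mathrel{\not\!\varepsilon}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tok}{\operatorname{tok}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\res}{{\upharpoonright}}
\renewcommand{\labelenumi}{\roman{enumi})}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newenvironment{proof}{\noindent{\bf Proof}. }{\nopagebreak\hfill\rule{2mm}{3mm}\medskip}

\title{Set Theory in the Boolean Subtoposes\\ of the Kleene-Vesley Topos}
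\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
\noindent Each set $U\subseteq\mathbb{N}^{\mathbb{N}}$ determines a Boolean subtopos of the Kleene-Vesley topos, and with it a classical realizability interpretation of ZF. If $U$ is closed under finite changes, we show that the axiom of choice is realized exactly when the topos is localic. The set of Martin-L\"of random sequences yields a model of ZF+DC in which the power set of the reals has no well-ordering. By contrast, a nonempty finite set of noncomputable functions yields a non-localic topos which realizes exactly the true sentences. Finally, the theory forced by any symmetric system of size at most the continuum is the set theory of some Boolean subtopos of the Kleene-Vesley topos.
\end{abstract}

\noindent {\bf Keywords}: classical realizability, Kleene-Vesley topos, Boolean subtoposes, axiom of choice, symmetric extensions, Medvedev degrees.

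\section*{Introduction}
Krivine's classical realizability produces a model of ZF from a calculus of programs and a set of processes, called the pole. Forcing is a special case. The method goes beyond forcing, since it can refute the axiom of choice although the ground model satisfies it \cite{KrII,KrIII}. The examples which show this are built from the syntax of the calculus.

Streicher \cite{St1} showed that Krivine's structures give Boolean triposes. Van Oosten and Zou \cite{vOZ} identified the resulting toposes as Boolean subtoposes of relative realizability toposes, and so obtained examples in which no syntax occurs. Their main source is the Kleene-Vesley topos $\KV$, where realizers are functions $\mathbb{N}\to\mathbb{N}$ and validity means having a computable realizer. Every set $U$ of such functions determines a Boolean subtopos $\KV_U$, and there are no others. As the localic ones only give forcing, van Oosten and Zou looked for non-localic ones. They proved that $\KV_U$ is non-localic when $U$ is a nonempty discrete set of noncomputable functions, but did not compute its set theory.

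Some related facts are known. Krivine \cite{KrS} found an elementary extension of the ground model inside every realizability model, and Maschio and Miquel \cite{MM} recast his interpretation of ZF in terms of implicative algebras. Streicher \cite{St2} validated countable choice in a domain-theoretic example. Krivine \cite{KrAC} realized full choice in an algebra designed for that purpose. Karagila \cite{Ka} reproduced some of Krivine's independence results by symmetric extensions, and asked how the two methods correspond. As far as we know, none of this decides whether choice can fail in a topos $\KV_U$, or whether it can hold in a non-localic one.

We show that both happen, for very simple sets $U$. Fix a noncomputable function $\tau$. If $U$ is the set of functions which compute $\tau$, then $\KV_U$ is a forcing model. If $U=\{\tau\}$, it is non-localic, but its set theory is exactly that of the ground model. If $U$ is the set of finite variants of $\tau$, it refutes the axiom of choice.

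Our tool is a notion of generic model for $\KV_U$, with a completeness theorem (section~\ref{secgen}). The localic case is settled first: it corresponds to the Muchnik degrees, and gives exactly the forcing notions of size at most the continuum (theorem~\ref{localic}).

Next we consider sets $U$ which are closed under finite changes. For these, being non-localic has the significance that van Oosten and Zou expected: dependent choice is always realized, and full choice is realized {\em if and only if the topos is localic\/} (theorem~\ref{tail}). The same theorem says when choice is refuted. This is the case for the set of Martin-L\"of random sequences.

For the simplest discrete sets the expectation fails. If $U$ is effectively discrete, or is the set of completions of Peano Arithmetic, a sentence of set theory is realized precisely when it is true (theorem~\ref{ground}). We do not know whether this extends to all discrete sets.

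The last section shows that $\KV$ is universal for Cohen's methods up to the size of the continuum. For every symmetric system of that size there is a $U$ such that {\em the sentences realized in $\KV_U$ are exactly those forced by the system\/} (theorem~\ref{universal}). The programs and the proof-like terms are the same for all systems, and only the pole varies.

\section{Poles and generic models}\label{secgen}
\subsection{Krivine's interpretation over $\K$}
We first collect what we need from \cite{KrII,KrS,KrAC} and \cite{vOZ}.

The elements of Kleene's second model $\K=\mathbb{N}^{\mathbb{N}}$ are called {\em reals}; see \cite{vO} for its partial application $xy$. We write $\langle x,y\rangle$ for the interleaving of $x$ and $y$, and ${\bf 0}$ for the zero function. If $\Phi$ is a partial computable functional, then $\lambda y.\Phi(\vec x,y)$ is a real which depends on $\vec x$ in a total computable way. For $Y,Z\subseteq\K$ put
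$$Y\to Z\;=\;\{g\mid\text{for all $y\in Y$, $gy$ is defined and lies in $Z$}\}.$$
The sets $Y,Z$ are {\em Medvedev equivalent\/} if $Y\to Z$ and $Z\to Y$ have computable elements.

Fix $U\subseteq\K$. Take all reals as terms and as stacks, and the computable reals as proof-like terms. Push is pairing, the application of $t$ to $u$ is $\lambda\pi.t\langle u,\pi\rangle$, and $k_\pi=\lambda\langle t,\pi'\rangle.t\pi$. Each combinator is the functional which unpacks the stack and carries out its reduction rule. The pole is $\{(t,\pi)\mid t\pi\in U\}$. This is a realizability algebra in Krivine's sense. Apart from the coding of stacks it is the structure of \cite[2.4]{vOZ}, and its topos is $\KV_U$ by \cite[2.7]{vOZ}.

All this takes place in a ground model $M$. We take $M$ to be a countable transitive model of ZFC with a well-ordering of its universe, which may be used in the axiom schemes. As with forcing, reflection and the conservativity of global choice turn our results on realized sentences into theorem schemes of ZFC.

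The realizability language has relation symbols $\neps,\neq,\notin,\subset$, and a function symbol for every function definable in $M$ with parameters. Each sentence $\varphi$ has a falsity value $\|\varphi\|\subseteq\K$ and a set of realizers $|\varphi|=\|\varphi\|\to U$:
$$\begin{array}{ll}
\|\bot\|=\K & \|x\neps y\|=\{\pi\mid(x,\pi)\in y\}\\
\|x\neq y\|=\{\pi\mid x=y\} & \|\varphi\to\psi\|=\{\langle t,\pi\rangle\mid t\in|\varphi|,\ \pi\in\|\psi\|\}\\
\|\forall x\,\varphi(x)\|=\bigcup_x\|\varphi(x)\| &
\end{array}$$
The values of $\notin$ and $\subset$ are given by a recursion which we shall not need. A sentence is {\em realized\/} (in $\KV_U$) if it has a computable realizer. A {\em sentence of set theory\/} is one which uses only $\notin$ and $\subset$.

\begin{theorem}[Krivine]\label{adequacy} The realized sentences are closed under classical logic with equality. They include $0\neq1$, all universally quantified implications from finitely many equations to an equation which are true in $M$, and the axioms of ${\rm ZF}_\varepsilon$. If $e$ is an equation, then $e\to\varphi$ is realizably equivalent to a formula whose falsity value is $\|\varphi\|$ if $e$ holds, and $\emptyset$ otherwise.\end{theorem}
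The axioms of ${\rm ZF}_\varepsilon$ say that $\eps$ satisfies ZF without extensionality, with schemes for the whole language, and that
$$x\in y\leftrightarrow\exists z\eps y\,(x\subset z\wedge z\subset x),\qquad x\subset y\leftrightarrow\forall z\eps x\,(z\in y).$$
If $\N$ is a model of the realized sentences, its quotient $\N_\in$ by mutual inclusion is a model of ZF. Separation and replacement hold in $\N_\in$ for all classes definable in $\N$.

Call a structure $\N$ for the function symbols a {\em Horn structure\/} if it satisfies $0\neq 1$ and the implications between equations of theorem~\ref{adequacy}. A product of two elementary extensions of $M$ is an example. For a formula $\psi$ of the language of $M$, let $[\psi(\vec x)]$ be the value in $\N$ of its characteristic function. These values form a Boolean algebra $B$, which is Krivine's $\gimel2$. We say that $\psi(\vec x)$ holds {\em on\/} $a\in B$ if $[\psi(\vec x)]\geq a$, and {\em everywhere\/} if it holds on $1$. Two elements are equal if they are equal everywhere. Any reasoning valid in $M$ applies to statements which hold on $a$. Since $M$ has Skolem functions and definitions by cases, we may choose witnesses in $\N$, and we may define an element separately on $a$ and on $\neg a$.

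\begin{theorem}[Krivine \cite{KrS}]\label{inner} Let $\N$ be a model of the realized sentences. There are, uniformly definable in $\N$, an ultrafilter $D$ on $B$ and a map $x\mapsto x_D$ from $\N$ onto a transitive class $W$ of $\N_\in$ containing all ordinals, such that $W\models\psi(\vec x_D)$ if and only if $[\psi(\vec x)]\in D$. In particular, $W$ is an elementary extension of $M$.\end{theorem}

\subsection{Generic models}
Let $\N$ be a Horn structure. By a real of $\N$ we mean an element which is everywhere a real, and similarly for sets of reals, sequences and so on. A collection $R$ of reals of $\N$ {\em meets\/} $Z\in\N$ if some $x\in R$ lies in $Z$ everywhere; we then write $x\in R\cap Z$. Otherwise $R$ {\em misses\/} $Z$.

\begin{definition}\em The pair $(\N,R)$ is a {\em $U$-generic model\/} if the following hold:
\begin{itemize}
\item[(G1)] If $x_1,\ldots,x_n\in R$, where $n\geq0$, and $\Phi$ is a computable functional such that $\Phi(\vec x)$ is everywhere defined, then $\Phi(\vec x)\in R$.
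\item[(G2)] For every set of reals $Z$ of $\N$, $R$ meets exactly one of $Z$ and $Z\to U$.
\end{itemize}
An atomic formula is declared true if $R$ misses its falsity value.\end{definition}
Note that $R$ misses $U$, because $U\to U$ has a computable element. Also, $R$ is definable: it consists of the $x$ with $x\eps\rho$, where $\rho=\{(\pi,\pi)\mid\pi\in\K\}$.

\begin{theorem}\label{truth}
\begin{enumerate}
\item A formula $\varphi$ with parameters holds in a $U$-generic model if and only if $R$ misses $\|\varphi\|$, if and only if $R$ meets $|\varphi|$.
\item A sentence is realized in $\KV_U$ if and only if it holds in all $U$-generic models.
\end{enumerate}\end{theorem}
\begin{proof} i) The last two conditions are equivalent by (G2). We use induction on $\varphi$. By (G1), $R$ contains the computable reals, so it meets $\|\bot\|$, and it meets $\|x\neq y\|$ just when $x=y$. Also by (G1), $R$ meets $\|\varphi\to\psi\|$ just when it meets both $|\varphi|$ and $\|\psi\|$. If $\pi\in R\cap\|\forall x\,\varphi(x)\|$, we can choose $x\in\N$ with $\pi\in\|\varphi(x)\|$ everywhere, and the converse is clear.

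ii) By i), realized sentences hold in generic models. If $\varphi$ is not realized, there is a model $\N$ of the realized sentences in which $\varphi$ fails. Let $R$ consist of its reals $x$ with $x\eps\rho$. The sets $|x\eps\rho|$ and $(\{x\}\to U)\to U$ are Medvedev equivalent, uniformly in $x$. If $t_i\in(\{x_i\}\to U)\to U$ and $\Phi(\vec x)$ is defined, then
$$\lambda k.t_1(\lambda y_1.\cdots t_n(\lambda y_n.k\,\Phi(\vec y))\cdots)\;\in\;(\{\Phi(\vec x)\}\to U)\to U.$$
By the last part of theorem~\ref{adequacy}, (G1) is therefore realized. For the same reason ``$R$ misses $Z$'', that is $\forall x([x\in Z]=1\to x\neps\rho)$, is equivalent to a formula with falsity value $Z$. So any formula $\psi$ holds in $\N$ just when $R$ misses $\|\psi\|$. In particular the atomic formulas have the prescribed meaning. Finally, each $Z$ is the falsity value of an atomic formula $\psi$, and then $\|\neg\psi\|=(Z\to U)\times\K$. Exactly one of $\psi,\neg\psi$ holds, which gives (G2).\end{proof}

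\begin{corollary}\label{open} Let $Z\subseteq\K$ be a set in $M$.
\begin{enumerate}
\item $R$ misses $Z$ in all $U$-generic models if and only if $Z\to U$ has a computable element. In particular, $U$-generic models exist if and only if $U$ has no computable element.
\item The $(Z\to U)$-generic models are the $U$-generic models in which $R$ meets $Z$.
\item Medvedev equivalent sets have the same generic models.
\end{enumerate}\end{corollary}
\begin{proof} For i), apply theorem~\ref{truth} to a sentence with falsity value $Z$. For ii) put $U'=Z\to U$. If $z\in R\cap Z$, then elements of $Y\to U$ and of $Y\to U'$ can be computed from each other with the help of $z$, so (G2) for $U$ is equivalent to (G2) for $U'$. Moreover a $U'$-generic $R$ meets $Z$: otherwise it contains some $g\in Z\to U'$, and then $\lambda z.gzz\in R\cap U'$. Part iii) follows from (G1).

In ii) and iii) the relations agree as well. Indeed $\eps$ depends only on $R$, and the two versions of $\in$ and $\subset$ are definable from $R$ and satisfy the same recursion on $\eps$.\end{proof}

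\noindent Call an integer $n$ of $\N$ a {\em number\/} if the constant function with value $n$ belongs to $R$. By (G1), numbers may be used as parameters of computations, and $x(k)$ is a number whenever $x\in R$ and $k$ is a number.

\begin{lemma}\label{numbers} In a $U$-generic model the following hold.
\begin{enumerate}
\item For every $a\neq1$ in $B$ there is a $g_a\in R$ such that $g_a{\bf 0}\in U$ on $a$.
\item A decidable property of finitely many elements of $R$ holds everywhere or fails everywhere.
\item The map $n\mapsto n_D$ is a bijection from the numbers to the natural numbers of $\N_\in$.
\end{enumerate}\end{lemma}
\begin{proof} For i), apply (G2) to $\{x\mid a=1\}$. In ii), the truth value $a$ is a number. If $a\neq0,1$, the functional which returns $g_a{\bf 0}$ when $a=1$, and $g_{\neg a}{\bf 0}$ otherwise, yields an element of $R\cap U$. In iii), injectivity follows from ii), and surjectivity is proved by induction in $\N_\in$.\end{proof}

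\subsection{When is $\KV_U$ localic?}
Let $C(U)$ be the set of reals which compute an element of $U$. One says that $U$ has {\em Muchnik degree\/} if it is Medvedev equivalent to $C(U)$.

Here and in section~\ref{secsym} we fix a continuous injection $\nu:2^{\mathbb{N}}\to2^{\mathbb{N}}$ with Turing independent range (Sacks \cite{Sa}). This means that $\nu(s)$ is computable from $\nu(s_1),\ldots,\nu(s_n)$ only if $s$ is one of the $s_i$.

\begin{theorem}\label{localic} $\KV_U$ is localic if and only if $U$ has Muchnik degree. The toposes obtained in this case are exactly the toposes of sheaves on complete Boolean algebras with a dense subset of size at most $2^{\aleph_0}$.\end{theorem}
\begin{proof} The first statement rephrases the criterion \cite[2.10]{vOZ}, which asks for a computable element of $C(U)\to U$.

Suppose $U=C(U)$. Preorder $P=\K-U$ by declaring $x$ stronger than $y$ if $x$ computes $y$. Put $Z^\perp=\{y\mid\langle x,y\rangle\in U\text{ for all }x\in Z\}$. Then $(Z\to U)\subseteq Z^\perp$, and $y\mapsto\lambda x.\langle x,y\rangle$ maps $Z^\perp$ into $Z\to U$. The sets $Z^\perp$ are upwards closed for Turing reducibility, so there is a computable map from one to another just when there is an inclusion. The sets $Z^\perp-U$ are the regular open subsets of $P$. By the third description of the tripos in \cite[2.6]{vOZ}, $\KV_U$ is the topos of sheaves on the regular open algebra of $P$.

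Conversely, identify a dense set of nonzero elements of a complete Boolean algebra with a subset of $2^{\mathbb{N}}$. Consider the joins of finitely many reals $\nu(p_1),\ldots,\nu(p_n)$ with $p_1\wedge\cdots\wedge p_n\neq0$. Let $U$ consist of the reals which are computable from no such join. The joins are dense in $P$. By independence, sending each to the corresponding meet is a dense embedding into the given algebra.\end{proof}

\begin{lemma}\label{two} In a $U$-generic model, $B=\{0,1\}$ if and only if $R$ misses $C(U)$. In that case $\N_\in$ satisfies the axiom of choice.\end{lemma}
\begin{proof} If $a\neq0,1$, then $\langle g_a,g_{\neg a}\rangle\in R\cap C(U)$. If $B=\{0,1\}$, then $x\mapsto x_D$ is injective, so every integer is a number. An element of $R\cap C(U)$ would then compute an element of $R\cap U$ by an index which is a number. Furthermore, the $\eps$-elements of any $y$ are mapped injectively into the transitive closure of $y_D$, which can be well-ordered in $W$.\end{proof}

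\noindent The next result extends the theorem \cite[2.12]{vOZ} on discrete sets. It shows that the concrete examples in section~\ref{secpart} are non-localic.

\begin{proposition}\label{baire} Let $U\neq\emptyset$ be a countable union of sets $U_n$, each of which is a singleton or the set of paths through a computable tree. Then $(C(U)\to U)\subseteq C(U)$.\end{proposition}
\begin{proof} Suppose $g\in C(U)\to U$ and $g\notin C(U)$. Fix $u\in U$. The functional $\Psi(x)=g\langle g,x\rangle$ maps the dense set $Y=\{x\mid u\leq_T\langle g,x\rangle\}$ into $U$. Let $\sigma$ be a finite string. If $U_n$ is given by a tree, then some extension of $\sigma$ has a $\Psi$-output outside that tree, since otherwise $g$ computes a path by searching for longer and longer outputs. Likewise, two extensions of $\sigma$ have incompatible outputs, since otherwise $g$ computes the common value of $\Psi$ at the elements of $Y$ extending $\sigma$.

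Build a real $x$ in stages. At stage $n$, first append $u(n)$ and a digit which gives an index of the tree for $U_n$, or says that $U_n$ is a singleton. In the first case, pass to the first extension found whose output leaves the tree. In the second case, take the first pair of extensions found with incompatible outputs, and pass to one whose output is incompatible with the singleton. These searches are computable in $g$, and the two extensions are incomparable. So the construction can be retraced from $\langle g,x\rangle$, and $x\in Y$. But $\Psi(x)$ lies in no $U_n$.\end{proof}

\section{The set theory of particular poles}\label{secpart}
In this section $U$ has no computable element, and $(\N,R)$ is a $U$-generic model.

\subsection{Sets closed under finite changes}
We say that $U$ is {\em closed under finite changes\/} if it contains every real which differs in finitely many places from one of its elements. Subsets of $2^{\mathbb{N}}$ with the analogous property are included, since they are Medvedev equivalent to their preimages under reduction modulo $2$.

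\begin{lemma}\label{inj} If $U$ is closed under finite changes, then $x\mapsto x_D$ is injective on $R$.\end{lemma}
\begin{proof} Suppose $x,y\in R$ and $a=[x=y]$ is neither $0$ nor $1$. Consider the following computation. Copy the digits of $g_a{\bf 0}$, while searching in parallel for a difference between $x$ and $y$. If one is found, take all remaining digits from $g_{\neg a}{\bf 0}$. The result is $g_a{\bf 0}$ on $a$, and a finite variant of $g_{\neg a}{\bf 0}$ on $\neg a$. So it lies in $R\cap U$, which is impossible.\end{proof}

\noindent Thus $R$ has a definable well-ordering, inherited from $W$. This does the work of the instruction `quote' in Krivine's proof of dependent choice \cite{KrDC}. Also, subsets of $R$ can now be seen in $\N_\in$. Krivine \cite{KrIII} showed that $B\neq\{0,1\}$ gives a non-well-orderable object of the non-extensional model $\N$; the diagonal argument below produces one in $\N_\in$.

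\begin{proposition}\label{diag} Suppose $x\mapsto x_D$ is injective on $R$. Then $\N_\in$ satisfies {\rm DC}. If moreover $B\neq\{0,1\}$, then ${\cal P}(\mathbb{N}^{\mathbb{N}})$ has no well-ordering in $\N_\in$.\end{proposition}
\begin{proof} Let the formula $\theta(y,z)$ describe a total relation on a set of $\N_\in$, and let $y_0$ represent an element of that set. For each $y$ representing an element, let $x$ be the least member of $R\cap\bigcup_z|\theta(y,z)|$. A Skolem function, applied to $x$ and $y$, selects $F(y)$ with $x\in|\theta(y,F(y))|$ everywhere. Then $F$ is definable and $\theta(y,F(y))$ holds. By induction on the number $n$, there is a sequence $s$ of $\N$ with $s(0)=y_0$ and $s(k+1)=F(s(k))$ for all numbers $k<n$, and $s(n)$ does not depend on the choice of $s$. Replacement turns these values into the sequence required by DC.

Now let $b\in B-D$ be nonzero. Call a set of reals $\xi$ of $\N$ {\em admissible\/} if it is empty on $\neg b$. To such a $\xi$ we attach the set
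$$\tr(\xi)\;=\;\{x_D\mid x\in R,\ [x\in\xi]=b\}$$
of $\N_\in$. Suppose $f\in\N_\in$ maps ${\cal P}(\mathbb{N}^{\mathbb{N}})$ injectively into the ordinals. Let $\theta(\xi,\alpha)$ say that $\xi$ is admissible and $f(\tr(\xi))=\alpha_D$. Define, by means of a function symbol,
$$\xi^*\;=\;\{x\in\K\mid b=1,\text{ and there are $\xi,\alpha$ with $x\in|\theta(\xi,\alpha)|$ and $x\notin\xi$}\}.$$
This set is admissible. So $\theta(\xi^*,\alpha^*)$ holds for some $\alpha^*$, and there is an $x\in R\cap|\theta(\xi^*,\alpha^*)|$. On $b$, the assumption $x\notin\xi^*$ implies $x\in\xi^*$. Hence $[x\in\xi^*]=b$, and $x_D\in\tr(\xi^*)$.

On $b$, choose witnesses $\xi,\alpha$ for $x\in\xi^*$. On $\neg b$, put $\xi=\xi^*$ and $\alpha=\alpha^*$. Then $x\in|\theta(\xi,\alpha)|$ everywhere, so $\theta(\xi,\alpha)$ holds. Since $\neg b\in D$ we have $\alpha_D=\alpha^*_D$, and therefore $\tr(\xi)=\tr(\xi^*)$. But $[x\in\xi]=0$, and $x$ is the only element of $R$ with image $x_D$. So $x_D\notin\tr(\xi)$, a contradiction.\end{proof}

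\begin{theorem}\label{tail} Let $U$ be closed under finite changes. Then {\rm DC} is realized in $\KV_U$, and so is the equivalence of {\rm AC} with the existence of a well-ordering of ${\cal P}(\mathbb{N}^{\mathbb{N}})$. Moreover:
\begin{enumerate}
\item {\rm AC} is realized if and only if $\KV_U$ is localic.
\item $\neg{\rm AC}$ is realized if and only if $(C(U)\to U)\subseteq C(U)$.
\end{enumerate}\end{theorem}
\begin{proof} By \ref{two}, \ref{inj} and \ref{diag}, every $U$-generic model satisfies DC, and each of the two choice principles holds in it just when $R$ misses $C(U)$. So i) follows from \ref{open} i) and \ref{localic}.

For ii), $R$ meets one of $C(U)$ and $C(U)\to U$. If the inclusion holds, $R$ therefore always meets $C(U)$. Suppose on the other hand that $g\in C(U)\to U$ and $g\notin C(U)$. Then $\{g\}\to U$ has no computable element, so there is a generic model with $g\in R$. In that model $R$ misses $C(U)$.\end{proof}

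\begin{corollary}\label{random} Let $U$ be the set of Martin-L\"of random sequences, or the set of finite variants of a noncomputable function. Then $\KV_U$ is nondegenerate and realizes ${\rm ZF}+{\rm DC}+\text{``${\cal P}(\mathbb{N}^{\mathbb{N}})$ has no well-ordering''}$.\end{corollary}
\begin{proof} Proposition~\ref{baire} applies to both sets. For the first one, take the complements of the levels of a universal test.\end{proof}

\subsection{Discrete sets and separating classes}
We now give a condition which ensures $\N_\in=W$. For a set of reals $Z$ of $\N$ let
$$R[Z]\;=\;\{x_D\mid x\in R\cap Z\},$$
which is a set of $\N_\in$. These sets account for all new subsets of $W$:

\begin{lemma}\label{trace} Let $I\in W$, and let $X\in\N_\in$ be a subset of $I$. There are a set of reals $Z$ of $\N$ and a family $(Z_i)_{i\in I}\in W$ of sets of reals, such that $X=\{i\in I\mid Z_i\cap R[Z]\neq\emptyset\}$.\end{lemma}
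\begin{proof} We may assume $I=J_D$, with $J$ everywhere nonempty. Let $\theta(j)$ be the formula $j_D\in X$. Put $Z=\bigcup_{j\in J}|\theta(j)|$, and let $(Z_i)_{i\in I}$ be the image in $W$ of the family $(|\theta(j)|)_{j\in J}$. Take $i=j_D$ with $j\in J$ everywhere. If $i\in X$, then $R$ meets $|\theta(j)|$, so $Z_i$ intersects $R[Z]$.

Conversely, suppose $x\in R\cap Z$, and $x\in|\theta(j)|$ holds on some $a\in D$. Put $j'=j$ on $a$, and on $\neg a$ choose $j'$ with $x\in|\theta(j')|$. Then $\theta(j')$ holds, and $j'_D=i$.\end{proof}

\noindent A {\em list\/} is a real, read as a sequence of columns which each consist of a flag followed by a real. If column $k$ is the first with a nonzero flag, the {\em entries\/} of the list are the reals in columns $0,\ldots,k-1$, and its {\em tail\/} is the real in column $k$. If all flags are zero, the list is infinite. We arrange that the first $k$ digits of a list belong to its first $k$ columns. Write $s*u$ for a canonical list with sequence of entries $s$ and tail $u$.

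\begin{definition}\em Let $A=(A_k)$ be a sequence of sets of reals of $\N$, and let $a\in D$. The set $L(A,a)$ consists of the lists whose $k$-th entry, when it exists, lies in $A_k$, and which are either finite with tail in $U$, or infinite while $a=1$. The model is {\em saturated\/} if, for all such $A$ and $a$, $R$ meets $L(A,a)$ provided it meets $A_k$ for every number $k$.\end{definition}
A list in $R\cap L(A,a)$ has a $k$-th entry for every number $k$. Otherwise, by lemma~\ref{numbers}, its length would be a number, and its tail would lie in $R\cap U$. On $\neg a$, however, the list is finite.

\begin{proposition}\label{sat} In a saturated model, $\N_\in=W$.\end{proposition}
\begin{proof} First, every $f\in\mathbb{N}^{\mathbb{N}}$ of $\N_\in$ has the form $w_D$ with $w\in R$. Indeed, let $A_k$ consist of the reals made up of a digit $i$ followed by a realizer of $f(k_D)=i_D$. Take $\ell\in R\cap L(A,1)$. Let $w(k)$ be the first digit of the $k$-th entry of $\ell$ if that entry exists, and $0$ otherwise.

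Next we show that $R[Z]\in W$ for all $Z$. The tree $T$ of finite initial segments of elements of $R[Z]$ is coded by a real, so $T\in W$. It suffices to show that every path $z\in Z_D$ through $T$ lies in $R[Z]$. Take $w\in R$ with $w_D=z$, and put
$$a=[w\in Z],\qquad A_k=\{x\in Z\mid x\res k=w\res k\}.$$
Then $a\in D$, and by \ref{numbers} ii), $R$ meets $A_k$ for every number $k$. Take $\ell\in R\cap L(A,a)$. Let $y(k)=w(k)$ if $\ell$ has an entry with index $k+1$, and otherwise let $y(k)$ be the $k$-th digit of the last entry. Where $\ell$ is finite, $y$ equals its last entry. Where $\ell$ is infinite, $a=1$ and $y=w$. So $y\in R\cap Z$, and $y_D=z$.

By lemma~\ref{trace}, every subset of an element of $W$ lies in $W$. The claim follows by $\in$-induction.\end{proof}

\noindent For a finite string $\sigma$, let $U_\sigma$ be the set of elements of $U$ which extend $\sigma$. Call $\sigma$ {\em safe\/} if it is coded by a number and $R$ meets $U\to U_\sigma$. The next proof is a bar induction, in the spirit of \cite{BBC,St2}. The difference is that membership of $U$ cannot be observed in finite time.

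\begin{lemma}\label{safe} If the model is not saturated, there is a nonempty set of safe strings, each of which has arbitrarily long extensions in the set.\end{lemma}
\begin{proof} Let $A,a$ be a counterexample to saturation, and take $g\in R\cap(L(A,a)\to U)$. For a sequence $s$ of $n$ reals, let $o(s)$ be the longest string of length at most $n$ which $g$ outputs after reading the first $n$ digits of a list beginning with $s$. Let $S$ consist of the finite sequences $s$ which are coded in $R$ and satisfy $s_k\in A_k$ everywhere, for all $k$ below their length. Each $s\in S$ has a one-step extension in $S$. The string $o(s)$ is safe, as witnessed by $\lambda u.g(s*u)$.

Fix a number $m$. In $W$, consider the tree of finite sequences $s$ with $s_k\in(A_k)_D$ for which $o(s)$ has length less than $m$. It has no infinite branch, because $a_D=1$, so that $g_D$ is defined at the corresponding infinite lists. So it has a rank function in $W$, and is well-founded in $\N_\in$. Hence every $s\in S$ has an extension $s'\in S$ with $o(s')$ of length at least $m$.\end{proof}

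\noindent Call $U$ {\em effectively discrete\/} if there is a decidable set of strings, each with at most one extension in $U$, which contains an initial segment of every element of $U$. Finite sets are examples. A {\em separating class\/} is the set of $x\in2^{\mathbb{N}}$ which are $0$ on $C_0$ and $1$ on $C_1$, for disjoint recursively enumerable sets $C_0,C_1$. The set of completions of Peano Arithmetic is well known to be Medvedev equivalent to a separating class.

\begin{theorem}\label{ground} Let $U$ be a nonempty set without computable elements, which is effectively discrete or a separating class. Then $\KV_U$ is non-localic, and a sentence of set theory is realized in $\KV_U$ if and only if it is true in the ground model.\end{theorem}
\begin{proof} The topos is non-localic by \ref{localic} and \ref{baire}. By \ref{inner}, \ref{truth} and \ref{sat}, it remains to show that all generic models are saturated. Suppose we have a set of safe strings as in lemma~\ref{safe}. Since $U\neq\emptyset$, each of them extends everywhere to an element of $U$. We shall find an element of $R\cap U$.
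\medskip

\noindent Let $U$ be effectively discrete. Up to Medvedev equivalence, we may assume that its elements have distinct first digits. Fix a nonempty string in our set, and let $\tau\in\N$ be the element of $U$ which extends it. Then $\tau(k)$ is a number for every number $k$.

Read a real $u$ as a sequence of pairs, and let $u^i$ be the sequence of second components of the pairs with first component $i$. Put $Z=\{(k,u)\mid u^{\tau(k)}=\tau\}$. If $(k,u)\in R\cap Z$, then $\tau(k)$ is a number and $\tau\in R$. Otherwise there is a $g\in R\cap(Z\to\{\tau\})$. Given $k$, search for an $i$ and a finite sequence $v$ of pairs, all with first component $i$, such that $g$ outputs $i$ as its $k$-th digit after reading $(k,v)$. This search succeeds for $i=\tau(k)$. If $i\neq\tau(k)$, then $(k,v)$ extends to an element of $Z$, so the only possible output is $\tau(k)$, and the search cannot succeed with this $i$. Thus $g$ computes $\tau$ everywhere, and again $\tau\in R$.
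\medskip

\noindent Let $U$ be a separating class, and let $V_k\subseteq\{0,1\}$ be the set of digits which it allows at place $k$. For every number $k$, some number lies in $V_k$ everywhere. So $R$ misses
$$Z\;=\;\{(k,x_0,x_1)\mid x_i\in U\text{ for all }i\in V_k\},$$
and there is a $g\in R\cap(Z\to U)$. Given $k$, wait for a stage $s$ at which one of two things happens: $k$ has appeared in $C_0\cup C_1$; or $g$ outputs a $k$-th digit on $(k,\sigma_0,\sigma_1)$, for all $\sigma_0,\sigma_1\in2^s$ which are consistent with the enumerations up to stage $s$. By compactness there is such a stage. In the first case we know $V_k$, and answer with its element. In the second, answer $0$ if some $\sigma_0$ gives the digit $0$ with every $\sigma_1$, and answer $1$ otherwise.

If $V_k=\{0\}$, an initial segment of an element of $U$ is such a $\sigma_0$. If $V_k=\{1\}$, there is similarly a $\sigma_1$ which gives $1$ with every $\sigma_0$. So the answer always lies in $V_k$, and we have computed an element of $R\cap U$.\end{proof}

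\section{Symmetric extensions inside the Kleene-Vesley topos}\label{secsym}
Let ${\cal S}=(P,\Gamma,{\cal F})$ be a symmetric system in $M$: a forcing notion, a group of automorphisms, and a normal filter of subgroups. For $G\subseteq P$ generic over $M$, the symmetric extension ${\sf HS}^G$ consists of the values of the hereditarily symmetric names; see \cite{Je,KS}.

\begin{definition}\em The system $\cal S$ is {\em small\/} if there is a nonempty $\Gamma$-set $X$ such that the stabilizers of finite tuples from $X$ form a base of $\cal F$, and each $P\times X^n$ has at most $2^{\aleph_0}$ orbits.\end{definition}
This holds if $P$, $\Gamma$ and some base of $\cal F$ have size at most $2^{\aleph_0}$: take for $X$ the disjoint union of the coset spaces of the groups in the base.

\begin{theorem}\label{universal} For every small system $\cal S$ there is a $U\subseteq\K$ with the following property: a sentence of set theory is realized in $\KV_U$ if and only if it holds in all symmetric extensions of $M$ by $\cal S$. Each of these extensions is isomorphic to $\N_\in$ for a $U$-generic model.\end{theorem}
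The generic models will be products of two factors, like the models with four-element $B$ in \cite{KrAC}. The first factor is $M$, and keeps track of orbits. The second is generated by indiscernibles which stand for the elements of $X$. The idea of recovering an arbitrary symmetry from a homogeneous dense order goes back to Freyd \cite{Fr}.

\subsection{The pole}
We start with some definitions in $M$. Let $Q=\mathbb{N}\times(2^{\mathbb{N}})^{<\omega}$, a countable sum of compact spaces. For $q=(e,s_1,\ldots,s_r)$, let $\ev(q)$ be the value, if defined, of the $e$-th computable functional at $\nu(s_1),\ldots,\nu(s_r)$. Enumerate the basic clopen sets $O_m$ of $Q$. Each $y\in2^{\mathbb{N}}$ codes a closed set
$$\Cl(y)\;=\;Q-\bigcup\{O_m\mid y(m)=1\}.$$
The {\em code\/} of a subset $Y\subseteq Q$ is the characteristic function of $\{m\mid O_m\cap Y=\emptyset\}$.

A {\em label\/} of arity $n\geq1$ is a pair $l=(o,F)$, where $o$ is an orbit of $P\times X^n$ and $F:\mathbb{N}^n\to2^{\mathbb{N}}$. By smallness we may identify the labels with distinct elements of $2^{\mathbb{N}}$. For $\vec k\in\mathbb{N}^n$ define the {\em token\/}
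$$\tok(l,\vec k)\;=\;\langle l,F(\vec k),\chi_{\{k_1\}}\rangle\;\in\;2^{\mathbb{N}}.$$

Fix a nonprincipal ultrafilter $\mu\in M$ on $\mathbb{N}$. Recall the iterated ultrapower $M_L\succ M$ along a linear order $L$ (Gaifman \cite{Ga}). Its elements have the form $f(a_1,\ldots,a_n)$, where $f\in M$ has domain $\mathbb{N}^n$ and $a_1<\cdots<a_n$ in $L$. A formula $\psi(f(\vec a))$ holds in $M_L$ if for $\mu$-most $k_1$, \ldots, for $\mu$-most $k_n$, $M\models\psi(f(\vec k))$. The elements of $L$ are nonstandard integers of $M_L$.

Outside $M$, choose a countable dense linear order $A$ without endpoints, and a colouring $\col:A\to X$ in which every colour is dense. Put $M'=M_A$ and $M''=M_{A\cup\{\infty\}}$, with $\infty$ on top. Then $M'\prec M''$, and $\infty$ exceeds all integers of $M'$. For binary sequences $s,t$ of $M''$, write $s\approx t$ if they agree below every integer of $M'$. The restriction $\st(s)$ of $s$ to the standard integers is an iterated $\mu$-limit, so it belongs to $M$. We extend $\approx$ and $\st$ coordinatewise to those $(e,s_1,\ldots,s_r)\in Q$ for which $e$ and $r$ are standard.

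\begin{lemma}\label{approx}
\begin{enumerate}
\item Every binary sequence $y=f(\vec a,\infty)$ of $M''$ satisfies $y\approx F(\vec a)$, where $F(\vec k)$ is the $\mu$-limit of $f(\vec k,-)$.
\item Let $y\approx y'$ and $q\approx q'$, with $y',q'\in M'$. If $q\in\Cl(y)$, then $q'\in\Cl(y')$.
\item Let $y$ be the code of $Y\subseteq Q$ in $M''$, and let $y\approx y'\in M'$. If $q'\in M'$ has standard $e,r$ and lies in $\Cl(y')$, then $q\approx q'$ for some $q\in Y$.
\end{enumerate}\end{lemma}
\begin{proof} For i), note that for each $\vec k$ and $m$, the sequences $f(\vec k,j)$ and $F(\vec k)$ agree below $m$ for $\mu$-most $j$. For ii), if $q'\notin\Cl(y')$, there is an $m\in M'$ with $y'(m)=1$ and $q'\in O_m$; then also $y(m)=1$ and $q\in O_m$. In iii), for every integer $m\in M'$, some element of $Y$ agrees with $q'$ below $m$. In $M''$, take the largest $m\leq\infty$ with this property.\end{proof}

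\noindent Let $G\subseteq P$ be generic over $M$. For a label $l=(o,F)$ and an increasing tuple $\vec a$ from $A$, call the token $\tok(l,\vec a)\in M'$ {\em good\/} if $(p,\col\vec a)\in o$ for some $p\in G$. An element $(e,t_1,\ldots,t_r)$ of $Q$ is good if $e,r$ are standard and all $t_i$ are good tokens.

\begin{lemma}\label{E} There are sets $E(F,q,\vec\xi)\subseteq P$, for $F:\mathbb{N}^n\to2^{\mathbb{N}}$, $q\in Q$ and $\vec\xi\in X^n$, which form a family in $M$ independent of $G$, such that:
\begin{enumerate}
\item $E(F,q,\gamma\vec\xi)=\gamma E(F,q,\vec\xi)$ for all $\gamma\in\Gamma$.
\item For increasing $\vec a$, $G$ intersects $E(F,q,\col\vec a)$ if and only if $\Cl(F(\vec a))$ has a good element $q'$ with $\st(q')=q$.
\end{enumerate}\end{lemma}
\begin{proof} A {\em configuration\/} consists of an integer $e$, labels $l_i=(o_i,F_i)$ for $1\leq i\leq r$, a finite $X$-coloured linear order $L$, and increasing tuples $\vec a,\vec b_1,\ldots,\vec b_r$ in $L$ of the appropriate lengths. It determines the element
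$$q'=(e,\tok(l_1,\vec b_1),\ldots,\tok(l_r,\vec b_r))$$
of $M_L$. The statement ``$q'\in\Cl(F(\vec a))$ and $\st(q')=q$'' can be expressed in $M$ by means of $\mu$, and does not involve the colours. Put $p\in E(F,q,\vec\xi)$ if there is a configuration which satisfies this statement, in which $\vec a$ has colours $\vec\xi$, and for which there are $p_i\geq p$ with $(p_i,\col\vec b_i)\in o_i$.

Letting $\gamma$ act on the colours gives i). For ii), use that $G$ is a filter, and that by density of the colours any finite coloured order extending $\vec a$ embeds in $A$ over $\vec a$.\end{proof}

\noindent Working in $M$, we attach a set $Y_s\subseteq Q$ to each $s=\langle l,y,z\rangle\in2^{\mathbb{N}}$. If $z\neq{\bf 0}$, let $Y_s=\Cl(y)$. If $z={\bf 0}$ and $l$ is a label $(o,F)$, take $(p,\vec\xi)\in o$ and let
$$Y_s\;=\;\{q\mid\text{no extension of $p$ lies in }E(F,q,\vec\xi)\}.$$
By \ref{E} i), this does not depend on the choice of $(p,\vec\xi)$. In all other cases $Y_s=\emptyset$. Finally, put
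$$U_0\;=\;\{\langle\nu(s),x\rangle\mid s\in2^{\mathbb{N}},\ x\in\K,\ \ev^{-1}(x)\subseteq Y_s\}.$$

\subsection{The generic model}
Let $\N$ be the Horn structure $M\times M''$. We write its elements as $x=(x_0,x_1)$, so that `everywhere' means `in both coordinates'. Let
$$T\;=\;\{(\st(t),s_1)\mid t\text{ is a good token and }s_1\approx t\}.$$
Let $Q_T$ consist of the elements $(e,s^1,\ldots,s^r)$ of $\N$ with $e,r$ standard and all $s^i\in T$. Let $R$ consist of the values $\ev(q)$, for those $q\in Q_T$ at which $\ev$ is everywhere defined.

Suppose that $Y_1\subseteq Q$ in $M''$, and that its code is $\approx F(\vec a)$. Lemmas~\ref{approx} and \ref{E} show that for all $q_0\in Q$ in $M$,
$$(q_0,q_1)\in Q_T\text{ for some }q_1\in Y_1\quad\Longleftrightarrow\quad G\cap E(F,q_0,\col\vec a)\neq\emptyset.\eqno(*)$$

\begin{proposition}\label{generic} If $\nu(s)\in R$, then $s\in T$. The pair $(\N,R)$ is a $U_0$-generic model.\end{proposition}
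\begin{proof} By continuity of $\nu$ and of computation, each $x\in R$ satisfies $x_1(k)=x_0(k)$ for standard $k$. Suppose $\nu(s)=\ev(e,s^1,\ldots,s^r)$ with all $s^i\in T$. By independence in $M''$, we have $s_1=s^i_1$ for some $i$. Then $\nu(s_0)=\st(\nu(s_1))=\nu(s^i_0)$, so $s=s^i\in T$.

Condition (G1) holds because computable functionals compose. For (G2) we prove two claims.
\medskip

\noindent{\sl Claim 1}. If $s\in T$, then no $q\in Q_T$ lies in $Y_s$ everywhere.

Let $s$ come from $\tok(l,\vec a)$, with $l=(o,F)$, $(p,\col\vec a)\in o$ and $p\in G$. The third component of $s_0$ is zero and that of $s_1$ is not. So $Y_{s_1}=\Cl(y)$ with $y\approx F(\vec a)$. If $q\in Q_T$ and $q_1\in\Cl(y)$, then $G$ intersects $E(F,q_0,\col\vec a)$, by \ref{approx} ii) and \ref{E}. This set is downwards closed, so it contains an extension of $p$. Hence $q_0\notin Y_{s_0}$.
\medskip

\noindent{\sl Claim 2}. Let $Y=(Y_0,Y_1)$ be a subset of $Q$ in $\N$, such that no $q\in Q_T$ lies in $Y$ everywhere. Then there is an $s\in T$ with $Y\subseteq Y_s$ everywhere.

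Let $y$ be the code of $Y_1$, and write $y\approx F(\vec a)$ with $\vec a$ increasing and nonempty. By $(*)$, $G$ is disjoint from the union of the sets $E(F,q_0,\col\vec a)$ for $q_0\in Y_0$. This union belongs to $M$, so some $p\in G$ has no extension in it. Let $o$ be the orbit of $(p,\col\vec a)$, and $l=(o,F)$. Then $t=\tok(l,\vec a)$ is good. Let $s_0=\st(t)$, and let $s_1$ be $t$ with its second component replaced by $y$. This $s$ is as required.
\medskip

\noindent If $\langle\nu(s),x\rangle\in R\cap U_0$, then $s\in T$ and $x=\ev(q)$ for some $q\in Q_T$. By definition of $U_0$, $q\in Y_s$ everywhere, contrary to Claim~1. So $R$ misses $U_0$, and cannot meet both $Z$ and $Z\to U_0$. If $R$ misses $Z$, apply Claim~2 to $Y=\ev^{-1}(Z)$. For the resulting $s$ we have $\lambda x.\langle\nu(s),x\rangle\in R\cap(Z\to U_0)$.\end{proof}

\begin{proposition}\label{pure} $\N_\in$ is isomorphic to ${\sf HS}^G$, and the isomorphism takes $x_D$ to $x_0$.\end{proposition}
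\begin{proof} We have $y\eps x$ just when there is a $\pi\in R$ with $(y_i,\pi_i)\in x_i$ for $i=0,1$. Then $y_0$ has lower rank than $x_0$, so we can define $\val(x)=\{\val(y)\mid y\eps x\}$ by recursion. By the axioms for $\in$ and $\subset$, this map induces an isomorphism from $\N_\in$ onto its range. In particular $W$ is well-founded. As $M''$ is not, $D$ selects the first coordinate, and $x_D$ corresponds to $x_0$. We show that the range of $\val$ is ${\sf HS}^G$.
\medskip

\noindent Let $x=(x_0,f(\vec a,\infty))$, with $\vec a$ increasing. Every $y\eps x$ can be written as $(y_0,f'(\vec b,\infty))$, where $\vec b$ is a nonempty increasing tuple containing $\vec a$, where $y_0$ lies in the transitive closure of $x_0$, and where $f'$ takes values in that of $f$. Apply $(*)$ to $Y_1=\{q\mid(y_1,\ev(q))\in x_1\}$, and take the union over all $q_0$ with $(y_0,\ev(q_0))\in x_0$. We find that $y\eps x$ holds just when $G$ intersects a certain set of conditions. By \ref{approx} i) and \ref{E} i), this set is defined in $M$ from $x_0,f,y_0,f'$, the position of $\vec a$ in $\vec b$, and the colours $\vec\eta$ of $\vec b$; and it depends equivariantly on $\vec\eta$.

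By recursion on $x_0$, let the name $\dot n(x_0,f,\vec\xi)$ consist of all pairs $(p,\dot n(y_0,f',\vec\eta))$ such that $p$ lies in this set of conditions. Here $y_0$, $f'$ and the position range over all possibilities, and $\vec\eta$ over the tuples which have $\vec\xi$ in that position. Then $\gamma\,\dot n(x_0,f,\vec\xi)=\dot n(x_0,f,\gamma\vec\xi)$, so these names are hereditarily symmetric. By density of the colours, each such $\vec\eta$ extending $\col\vec a$ is the tuple of colours of some $\vec b$ extending $\vec a$ in the given position. So induction gives $\val(x)=\dot n(x_0,f,\col\vec a)^G\in{\sf HS}^G$.
\medskip

\noindent For the converse, a {\em template\/} is the $\Gamma$-orbit $c$ of a pair $(\vec\xi,\dot x)$, where $\dot x\in{\sf HS}$ is fixed by the stabilizer of the nonempty tuple $\vec\xi$. So $c$ is an equivariant function from tuples to names, and every hereditarily symmetric name is a value of a template. For tuples of indices $\alpha,\beta$ from $\{1,\ldots,n\}$ and $\vec k\in\mathbb{N}^n$, let $F_{\alpha\beta}(\vec k)$ be the binary sequence whose only $1$ is at the code of the pair $(\vec k_\alpha,\vec k_\beta)$. We make two recursive definitions in $M$.
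\begin{itemize}
\item For a template $c$, let $u(c)$ consist of the pairs $(u(c'),\nu(s))$ with the following property. The first component of $s$ is a label $(o,F_{\alpha\beta})$, and $c'$ is a template such that $(p,c'(\vec\eta_\beta))\in c(\vec\eta_\alpha)$ for all $(p,\vec\eta)\in o$.
\item For an integer $m$ and a tuple of integers $\vec k$, let $v(0,\vec k)=\emptyset$. Let $v(m+1,\vec k)$ consist of the pairs $(v(m,\vec j),\nu(s))$ such that the first $1$ in the second component of $s$ is at the code of $(\vec k,\vec j)$.
\end{itemize}
We claim that for every nonstandard integer $m\in M''$, and every tuple $\vec a$ from $A$ with colours in the domain of $c$, the element $x=(u(c),v(m,\vec a))$ satisfies
$$\val(x)\;=\;c(\col\vec a)^G.$$
The proof is by induction on the rank of the names in $c$.

If $y\eps x$, the witness $\pi$ has the form $\nu(s)$, and $s\in T$ by proposition~\ref{generic}. The first coordinate shows that $s$ comes from a good token $\tok((o,F_{\alpha\beta}),\vec d)$, and that $y_0=u(c')$ for some $c'$ as above. The second shows that $\vec d_\alpha=\vec a$ and $y_1=v(m-1,\vec d_\beta)$. Take $p\in G$ with $(p,\col\vec d)\in o$. Then $(p,c'(\col\vec d_\beta))\in c(\col\vec a)$, so $\val(y)\in c(\col\vec a)^G$ by the induction hypothesis.

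Conversely, let $(p,\dot z)\in c(\col\vec a)$ with $p\in G$. Write $\dot z=c'(\col\vec b)$. Let $\vec d$ list the members of $\vec a$ and $\vec b$ in increasing order, so that $\vec a=\vec d_\alpha$ and $\vec b=\vec d_\beta$ for some $\alpha,\beta$. Let $o$ be the orbit of $(p,\col\vec d)$. The good token $\tok((o,F_{\alpha\beta}),\vec d)$ shows that $(u(c'),v(m-1,\vec b))\eps x$. Hence $\dot z^G\in\val(x)$.\end{proof}

\noindent{\bf Proof of theorem~\ref{universal}}. Let $\Theta$ be the following sentence about $\N_\in$ and its class $W$: some forcing notion adds a $W$-generic filter for which the symmetric extension of $W$ by ${\cal S}_D$ is the original universe. By Grigorieff's theorem \cite{Gr} (see also \cite{KS}), $M[G]$ is a set-generic extension of ${\sf HS}^G$. So $\Theta$ holds in the models just constructed. Put
$$U\;=\;|\Theta|\to U_0,$$
where $|\Theta|$ is computed for $U_0$. By corollary~\ref{open} ii), the $U$-generic models are the $U_0$-generic models of $\Theta$. So every ${\sf HS}^G$ occurs as $\N_\in$, and every sentence of set theory realized in $\KV_U$ holds in every ${\sf HS}^G$.

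Conversely, suppose $\varphi$ holds in every ${\sf HS}^G$. Then $\cal S$ forces $\varphi$ over $M$. In any $U_0$-generic model, ${\cal S}_D$ therefore forces $\varphi$ over $W$. If $\Theta$ holds, the symmetric forcing theorem gives $\N_\in\models\varphi$. By theorem~\ref{truth}, $\varphi$ is realized in $\KV_U$.\hfill\rule{2mm}{3mm}
\medskip

\noindent The familiar models of Cohen and Feferman \cite{Je,Fe} come from small systems. Hence:

\begin{corollary} Each of the following is realized in some nondegenerate Boolean subtopos of $\KV$: there is an infinite Dedekind-finite set of reals; some countable family of pairs has no choice function; every ultrafilter on $\mathbb{N}$ is principal.\end{corollary}
So countable choice, which is valid in $\KV$, can be refuted in its Boolean subtoposes.

Finally, the bound in theorem~\ref{universal} cannot be raised. By the next proposition, if $M\models V=L$ then no nondegenerate $\KV_U$ realizes ``$\omega_2^L$ is countable'', although this is forced by a notion of size $(2^{\aleph_0})^+$.

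\begin{proposition} In every generic model, the cardinals of $W$ above $(2^{\aleph_0})^W$ are cardinals of $\N_\in$.\end{proposition}
\begin{proof} Let $f\in\N_\in$ be a function between ordinals, and apply lemma~\ref{trace} to its graph. In $W$, let $F(\alpha)$ be the set of those $\beta$ for which some real lies in $Z_{(\alpha,\beta)}$ and in no other $Z_{(\alpha,\beta')}$. Then $f(\alpha)\in F(\alpha)$, and $F(\alpha)$ has size at most $2^{\aleph_0}$ in $W$. So no cardinal of $W$ above $(2^{\aleph_0})^W$ is the image of a smaller ordinal.\end{proof}

\end{document}
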